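\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{Spherical Tiling by $12$ Congruent Curvilinear Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The edge-to-edge tilings of the sphere by congruent polygons are completely known when the edges are great arcs, and the case of triangles with curved edges was settled recently. We classify the tilings by $12$ congruent pentagons whose sides are arbitrary Jordan arcs. The pentagon is either a fundamental domain of the tetrahedral rotation group, or a member of one of three exceptional families. An exceptional pentagon tiles in only one way, and the tiling is not isohedral. The three families realize three patterns of Gao, Shi and Yan that collapse to the regular dodecahedron when the edges are straight. The proof converts the shapes of the sides into linear conditions at the vertices, and then solves the closing equations of a pentagon that may cross itself.
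\end{abstract}

\section{Introduction}

The study of spherical tilings by congruent pentagons began with Gao, Shi and Yan \cite{gsy}. They showed that there are at least $12$ tiles, and that an edge-to-edge tiling by $12$ pentagons with great arc edges belongs to one of five classes $T_1,\dots,T_5$. Akama and Yan \cite{ay} proved that $T_1,\dots,T_4$ contain only the regular dodecahedron, so that every such tiling is \emph{isohedral}, meaning that its symmetry group is transitive on the tiles. The classification was later extended to any number of pentagons \cite{wy1,wy2,awy,cly4}. Together with the work on triangles and quadrilaterals \cite{ua,cly}, this settles the edge-to-edge problem for straight edges.

Much less is known for curved edges. Jin, Lu, Wang, Wu and Yan \cite{jin} classified the tilings by congruent curvilinear triangles. They found only modifications of straight tilings, and asked whether curved edges can produce anything essentially different. Sun and Yan \cite{sy} studied closed surfaces tiled by the ``most curvilinear'' polygons, whose sides are so irregular that the gluing is forced. For pentagons, the combinatorial parts of \cite{gsy} allow curved edges, but the main theorem does not. In this paper we remove the great arc hypothesis from that theorem, and put no other condition on the edges in its place.

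A \emph{curvilinear pentagon} is a closed region bounded by a Jordan curve, with five marked \emph{corners} that cut the curve into five \emph{sides}. We assume no smoothness. A \emph{congruence} is an isometry, possibly orientation reversing, that carries one pentagon to another and corners to corners. As in \cite{gsy,jin}, all tilings are \emph{side-to-side}: the sides are the edges of an embedded graph, the tiles are its faces, and every vertex has degree $\ge 3$.

We call a directed arc, considered up to rotations of the sphere, a \emph{letter}. For a letter $x$, we write $x^*$ for the same arc with the opposite direction, and $\bar{x}$ for its mirror image. There are four types \cite{jin}. A \emph{straight} letter $a$ is a great arc. A curved letter $r$ satisfying $r^*=r$ is symmetric under a half turn. A curved letter $h$ satisfying $h^*=\bar{h}$ is symmetric under a reflection. Any other letter is \emph{general}. The sides of a pentagon, read counterclockwise, form its \emph{word}. We may start the word at any side, and may replace the pentagon by its mirror image.

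A tiling by $12$ pentagons is \emph{tetrahedral} if a group of $12$ rotations permutes the tiles transitively. Six edges of such a tiling are reversed by half turns in the group, and these edges divide the tiles into six \emph{pairs}. A tiling has \emph{regular frame} if there is a regular dodecahedron such that each tile has the corners of one face, in the same counterclockwise order.

\bigskip

\noindent{\bf Main Theorem}
{\em A tiling of the sphere by $12$ congruent curvilinear pentagons belongs to one of the following classes, all of which occur.
\begin{enumerate}
\item The tiling is tetrahedral.
\item The tiling is obtained by reflecting some of the six pairs in a tetrahedral tiling. Here the union of each pair is symmetric under a reflection exchanging the ends of the common edge.
\item The frame is regular, and the word is $xx^*xx^*z$ or $xx^*zzz$, with $z^*=z$.
\item The frame is regular, the word is $rr\bar{r}ra$, $r\bar{r}\bar{r}ra$ or $hh\bar{h}\bar{h}a$, and the tiling is respectively $T_2$, $T_3$ or $T_4$ in Table \ref{patterns}.
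\end{enumerate}
A pentagon in the first three classes is also the tile of a tetrahedral tiling. A pentagon in the fourth class has only one tiling up to isometry, and this tiling is not isohedral.}

\bigskip

The first three classes overlap. Proposition \ref{tripod} constructs all tilings in the first class, and therefore also in the second. Proposition \ref{regular} describes the tilings in the third class. The pentagons of the fourth class are shown in Figure \ref{tiles}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \m in {0,1,2}
  \draw[xshift=3.8*\m cm] (234:1) -- (306:1);
\foreach \m/\k/\s in {0/1/1,0/2/1,0/3/-1,0/4/1,1/1/1,1/2/-1,1/3/-1,1/4/1}
  \draw[xshift=3.8*\m cm,rotate=72*\k] (234:1) -- ++(0.34,0) -- ++(0.124,0.13*\s) -- ++(0.248,-0.26*\s) -- ++(0.124,0.13*\s) -- (306:1);
\foreach \k/\s in {1/1,2/1,3/-1,4/-1}
  \draw[xshift=7.6cm,rotate=72*\k] (234:1) -- ++(0.39,0) -- ++(0.198,-0.2*\s) -- ++(0.198,0.2*\s) -- (306:1);
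\foreach \k/\n in {0/\beta,1/\alpha,2/\gamma,3/\epsilon,4/\delta}
  \node at (-54+72*\k:1.25) {\small $\n$};
\begin{scope}[xshift=3.8cm]
\foreach \k/\n in {0/\beta,1/\gamma,2/\alpha,3/\epsilon,4/\delta}
  \node at (-54+72*\k:1.25) {\small $\n$};
\end{scope}
\begin{scope}[xshift=7.6cm]
\foreach \k/\n in {0/\beta,1/\epsilon,2/\alpha,3/\gamma,4/\delta}
  \node at (-54+72*\k:1.25) {\small $\n$};
\end{scope}
\node at (0,0) {$T_2$};
\node at (3.8,0) {$T_3$};
\node at (7.6,0) {$T_4$};
\end{tikzpicture}
\caption{The exceptional pentagons $rr\bar{r}ra$, $r\bar{r}\bar{r}ra$, $hh\bar{h}\bar{h}a$.}
\label{tiles}
\end{figure}

Curved sides change the answer in two ways. First, the patterns $T_2,T_3,T_4$ eliminated in \cite{ay} return, and give pentagons that tile but have no isohedral tiling. Second, some tetrahedral tilings cannot be obtained from a straight tiling by bending the edges and keeping the vertices. So the theorem cannot be proved by straightening the edges and quoting the straight case. The straightened pentagon may cross itself, and the geometric arguments of \cite{ay} assume that it does not.

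The number of tiles is even, and $14$ tiles would give exactly one vertex of degree $>3$, which is impossible \cite{yan}. The theorem therefore covers all tilings with fewer than $16$ tiles. We have not been able to settle the general case.

\medskip

\noindent{\bf Problem.} Classify the tilings of the sphere by $16$ or more congruent curvilinear pentagons. Is each of them combinatorially equivalent to a tiling by congruent straight pentagons?

\medskip

Section \ref{comb} quotes the combinatorial results that we need from \cite{gsy}. In Section \ref{edge}, we show that the shapes of the sides give solutions of the same linear equations as the angles. Sections \ref{tetra}, \ref{frame} and \ref{except} treat the tetrahedral tilings, the tilings with regular frame, and the patterns $T_1,\dots,T_4$. We assemble the proof in Section \ref{mainproof}.

\section{Combinatorial Conditions}
\label{comb}

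A tiling by $12$ pentagons is combinatorially the dodecahedron \cite[Proposition 5]{gsy}. We name its vertices $N,S,A_i,B_i,X_j$, with $i$ taken mod $3$ and $j$ taken mod $12$, as in Figure \ref{earth}. The faces, with vertices listed counterclockwise, are
\begin{align*}
F_1&=(N,A_i,X_{4i},X_{4i+1},A_{i+1}), &
F_2&=(A_i,X_{4i-3},X_{4i-2},X_{4i-1},X_{4i}),\\
F_3&=(B_i,X_{4i+2},X_{4i+1},X_{4i},X_{4i-1}), &
F_4&=(S,B_{i+1},X_{4i+3},X_{4i+2},B_i).
\end{align*}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[xscale=1.25]
\draw (-3,0.45)--(-2,-0.45)--(-1,-0.45)--(0,0.45)--(1,0.45)--(2,-0.45)--(3,-0.45)--(4,0.45);
\draw (-3,0.45)--(-1.5,1.2)--(0,0.45) (1,0.45)--(2.5,1.2)--(4,0.45)
      (-1.5,1.2)--(-1.5,2) (2.5,1.2)--(2.5,2);
\draw (-1,-0.45)--(0.5,-1.2)--(2,-0.45) (3,-0.45)--(4.5,-1.2)
      (0.5,-1.2)--(0.5,-2) (4.5,-1.2)--(4.5,-2);
\foreach \j/\y in {-3/0.45,-2/-0.45,-1/-0.45,0/0.45,1/0.45,2/-0.45,3/-0.45,4/0.45}
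  \node[fill=white,inner sep=1] at (\j,\y) {\scriptsize $X_{\j}$};
\foreach \x/\y/\n in {-1.5/1.2/A_0,2.5/1.2/A_1,0.5/-1.2/B_0,4.5/-1.2/B_1,-1.5/2/N,2.5/2/N,0.5/-2/S,4.5/-2/S}
  \node[fill=white,inner sep=1] at (\x,\y) {\scriptsize $\n$};
\node at (0.5,1.3) {$F_1$};
\node at (-1.5,0.35) {$F_2$};
\node at (0.5,-0.35) {$F_3$};
\node at (2.5,-1.3) {$F_4$};
\end{tikzpicture}
\caption{The faces with $i=0$. The dodecahedron consists of three such strips.}
\label{earth}
\end{figure}

Let $P$ be the prototile, with corners $C_0,\dots,C_4$ in counterclockwise order. Let $e_i$ be the side from $C_{i-1}$ to $C_i$, with indices mod $5$, so that the word is $e_1e_2e_3e_4e_5$. For each tile we fix a congruence from $P$. This names the corners of all tiles, and we call the result a \emph{labelling} of the dodecahedron. A tile is \emph{positive} or \emph{negative} according to the orientation of its congruence.

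The vertices of the dodecahedron contain five cubes, and each cube splits into two tetrahedra. Fix one cube. Every face has one vertex in each tetrahedron, and these two vertices are not adjacent. Putting $C_1$ at the first tetrahedron and $C_3$ at the second gives the \emph{standard labelling}. It is invariant under a group $\Gamma\cong A_4$ of orientation preserving automorphisms, which is simply transitive on the faces. Its vertices are $C_1^3$, $C_3^3$ and $C_0C_2C_4$, and it glues $e_1$ to $e_2$, $e_3$ to $e_4$, and $e_5$ to $e_5$.

The next statement collects \cite[Propositions 7, 8, 10--12]{gsy}. The colours are called edge lengths there, but only their equality is used.

\begin{proposition}\label{colour}
Suppose the edges of the dodecahedron are coloured so that all faces have the same cyclic sequence of colours, up to reversal. Then the sequence is $\mathsf{aaaaa}$, $\mathsf{aaaab}$, $\mathsf{bbaaa}$ or $\mathsf{aabbc}$. In the last two cases, the colouring is obtained by giving these colours to $e_1,\dots,e_5$ in a standard labelling.
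\end{proposition}

A \emph{weight} of a labelling assigns a real number $w_i$ to $C_i$, such that the three numbers at each vertex add up to $0$. Summing over the vertices gives $\sum w_i=0$. Throughout the paper, we put
\[
\alpha=\tfrac{2\pi}{3}.
\]
For small $s>0$, the positive numbers $\alpha+sw_i$ are the angles of an angle congruent tiling in the sense of \cite{gsy}, where the edges need not be great arcs. Therefore \cite[Propositions 17--20]{gsy} give the following.

\begin{proposition}\label{weight}
Let $w$ be a weight of a labelling. After renumbering the corners, one of the following holds.
\begin{enumerate}
\item At least three of the $w_i$ vanish.
\item Exactly $w_1,w_3$ vanish, and the corners $C_1,C_3$ occupy the vertices of a cube.
\item The $w_i$ are distinct. The corners can be named $\alpha,\beta,\gamma,\delta,\epsilon$ so that, up to an automorphism, the labelling is a row of Table \ref{patterns}.
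\end{enumerate}
\end{proposition}

\begin{table}[htp]
\centering
\begin{tabular}{c|cccc}
& $F_1$ & $F_2$ & $F_3$ & $F_4$\\
\hline
$T_1$ & $\alpha\beta\epsilon\delta\gamma$ & $\beta\epsilon\delta\gamma\alpha$ & $\beta\epsilon\delta\gamma\alpha$ & $\alpha\beta\epsilon\delta\gamma$\\
$T_2$ & $\alpha\gamma\epsilon\delta\beta$ & $\beta\delta\epsilon\gamma\alpha$ & $\beta\delta\epsilon\gamma\alpha$ & $\alpha\gamma\epsilon\delta\beta$\\
$T_3$ & $\alpha\epsilon\delta\beta\gamma$ & $\alpha\gamma\beta\delta\epsilon$ & $\alpha\gamma\beta\delta\epsilon$ & $\alpha\epsilon\delta\beta\gamma$\\
$T_4$ & $\alpha\epsilon\beta\delta\gamma$ & $\alpha\epsilon\beta\delta\gamma$ & $\alpha\gamma\delta\beta\epsilon$ & $\alpha\gamma\delta\beta\epsilon$
\end{tabular}
\caption{The corners at the listed vertices of each face, for every $i$.}
\label{patterns}
\end{table}

The vertices in the table are $\alpha^3$, $\alpha\gamma\epsilon$, $\beta^2\gamma$, $\delta^2\epsilon$. Hence every weight in the third case is
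\begin{equation}\label{tweight}
(w_\alpha,w_\beta,w_\gamma,w_\delta,w_\epsilon)=(0,t,-2t,-t,2t)
\end{equation}
for some real number $t$.

We call a corner \emph{neutral} if every weight vanishes there. Since the weights form a vector space, some weight vanishes only at the neutral corners.

\section{Curvilinear Edge and Angle}
\label{edge}

\begin{lemma}\label{arc}
If an isometry maps an arc onto itself and fixes both ends, then it is the identity, or the arc is straight and the isometry is the reflection in the arc.
\end{lemma}

\begin{proof}
The isometry restricts to an increasing homeomorphism of an interval. The orbit of any point of the arc is monotone, and therefore converges. The distance between consecutive points of the orbit is constant, so it is zero. Thus the arc is fixed pointwise, and the lemma follows.
\end{proof}

In particular, $\bar{x}=x$ if and only if $x$ is straight. A curved arc has at most one non-trivial symmetry, which exchanges the ends and is a half turn or a reflection. If the side $e_i$ of one tile is glued to the side $e_j$ of another, then
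\begin{equation}\label{match}
e_j=\begin{cases}
e_i^*, &\text{if the tiles have the same orientation},\\
\bar{e}_i, &\text{if they have opposite orientations}.
\end{cases}
\end{equation}
A labelling satisfying this along every edge is called \emph{matching}.

\begin{lemma}\label{iso}
A combinatorial isomorphism between two tilings by $P$ that preserves the labelling is induced by an isometry. In particular, a tiling with standard labelling is tetrahedral.
\end{lemma}

\begin{proof}
Each tile is carried to its image by an isometry respecting the labels. The isometries for two adjacent tiles have the same orientation, and carry the common edge to the same directed edge. They are equal by Lemma \ref{arc}.
\end{proof}

To define angles without smoothness, fix a small $\eta>0$. Follow each edge from a vertex until it first meets the circle of radius $\eta$ about the vertex, and call this its \emph{exit point}. The initial arcs cut the disk into sectors, one for each corner at the vertex. The \emph{angle} $\lambda_i\in(0,2\pi)$ at $C_i$ is the angular size of the circular arc bounding its sector. It depends only on $P$ and $\eta$, and the angles at a vertex add up to $2\pi$. (A similar definition using areas appears in \cite{jin}.) For a tiling by $f$ copies of $P$, Euler's formula gives $\sum\lambda_i=(3+\frac4f)\pi$. So all tilings by $P$ have the same number of tiles.

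\begin{lemma}\label{glue}
A matching labelling of the dodecahedron comes from a tiling by $P$, provided the angles at each vertex add up to $2\pi$.
\end{lemma}

\begin{proof}
Glue $12$ copies of $P$ by the isometries in \eqref{match}. The result is a topological sphere, locally isometric to the unit sphere away from the vertices. At a vertex, the three sectors close up and fill a disk exactly once, because their angles add up to $2\pi$. A compact simply connected surface locally isometric to the unit sphere is the unit sphere.
\end{proof}

The following lemma is the link between the shapes of the sides and Proposition \ref{weight}. A real function $\phi$ on letters is \emph{odd} if $\phi(\bar{x})=-\phi(x)$.

\begin{lemma}\label{odd}
For any odd $\phi$, the numbers
\[
w_i=\phi(e_{i+1})-\phi(e_i^*)
\]
form a weight of every matching labelling. Consequently, the following hold in a tiling.
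\begin{enumerate}
\item If $C_i$ is neutral, then $e_{i+1}=e_i^*$, or both sides are straight.
\item If the word is $xx^*yy^*z$, then $z^*=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct the three edges at a vertex outwards, and let their letters be $y_1,y_2,y_3$ in counterclockwise order. Suppose $C_i$ lies between $y_k$ and $y_{k+1}$. For a positive tile, $e_{i+1}=y_k$ and $e_i^*=y_{k+1}$. For a negative tile, $e_i^*=\bar{y}_k$ and $e_{i+1}=\bar{y}_{k+1}$. In both cases
\begin{equation}\label{telescope}
w_i=\phi(y_k)-\phi(y_{k+1}),
\end{equation}
and the three terms add up to $0$.

Two distinct letters, not both straight, are separated by an odd function. This gives the first consequence. For the second, $\sum w_i=0$ becomes $\phi(z)=\phi(z^*)$ for all odd $\phi$.
\end{proof}

The \emph{chord} of a straight side is the side itself. The chord of a curved side is the shortest great arc with the same ends. If the ends are antipodal, we choose a half great circle preserved by the symmetry of the side, and make corresponding choices for congruent sides. Let $\ell_i$ be the length of the chord of $e_i$. If two adjacent sides are congruent, then their chords are shorter than $\pi$, since otherwise both sides contain the antipode of their common corner.

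Let $\phi_0(x)$ be the counterclockwise angle, at the initial point of $x$, from the chord to the direction of the exit point. It is defined mod $2\pi$. Since $x\mapsto\bar{x}$ fixes no curved letter, we can choose real values that make $\phi_0$ odd. Define
\[
\theta_i=\lambda_i+\phi_0(e_{i+1})-\phi_0(e_i^*).
\]
Then $\theta_i$ is, mod $2\pi$, the angle at $C_i$ on the left of the closed path of five chords. By Lemma \ref{odd}, both $\lambda_i-\alpha$ and $\theta_i-\alpha$ are weights. In particular, $\sum\theta_i=5\alpha$, and $\lambda_i=\theta_i=\alpha$ at a neutral corner.

The path of chords may cross itself, and $\theta_i$ may be negative. We do know that the five corners are distinct points. From now on, $\equiv$ means equality mod $2\pi$.

\section{Tetrahedral Tiling}
\label{tetra}

The group of a tetrahedral tiling is a subgroup of order $12$ in the group $A_5$ of orientation preserving automorphisms of the dodecahedron. So it is the group $\Gamma$ of some cube, acting as the rotation group of a regular tetrahedron. The quotient $S^2/\Gamma$ is a sphere with three branch points, of orders $3,3,2$. A \emph{tripod} consists of three arcs that join another point to the three branch points and are otherwise disjoint. The first part of the next result is the usual orbifold description of isohedral tilings.

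\begin{proposition}\label{tripod}
The tetrahedral tilings with group $\Gamma$ are exactly the preimages of the tripods. Some of them cannot be straightened while keeping the vertices.
\end{proposition}

\begin{proof}
Give a tetrahedral tiling the standard labelling. In the quotient, the edges $e_1$, the edges $e_3$ and the halves of the edges $e_5$ become the three legs of a tripod. Conversely, any tripod is the image of the tripod of the regular dodecahedron under a homeomorphism fixing the branch points. The homeomorphism lifts to $S^2$, which is the universal orbifold cover. So the preimage of the tripod is a dodecahedron whose faces are permuted transitively by $\Gamma$.

For the last claim, take a face of the regular dodecahedron with corners $C_i$. Let $V$ lie on the great circle from $C_1$ to $C_3$, slightly beyond $C_3$. Join $C_2$ to $V$ by a path avoiding the rotation axes. There is an isotopy of the quotient that fixes the branch points and drags the image of $C_2$ along the image of this path. Its lift turns the regular dodecahedron into a tetrahedral tiling with an edge from $C_1$ to $V$. The two great arcs from $C_1$ to $V$ pass through $C_3$ and $-C_1$ respectively, and both points are vertices of the tiling.
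\end{proof}

For the region of positions of $C_2$ that give straight tilings, see \cite{lwy}.

\begin{proposition}\label{cube}
If $C_1,C_3$ are neutral and occupy the vertices of a cube, then the tiling is in the first or second class of the main theorem.
\end{proposition}

\begin{proof}
Each tile agrees with a fixed standard labelling or with its reverse $C_i\mapsto C_{4-i}$, according to its orientation. If all tiles have the same orientation, then we are done by Lemma \ref{iso}.

Otherwise, both orientations appear at some vertex of the cube, because the tiles correspond to the edges of the cube. Two of the three tiles at this vertex have the same orientation and the same corner there. They differ by a rotation about the vertex, of angle $\lambda_1=\lambda_3=\alpha$. This rotation permutes the three edges at the vertex cyclically. It therefore carries the two sides of one of these tiles onto the two sides of the third tile. Transferring to $P$, we get an orientation reversing isometry $\mu$ that carries the arc $C_0C_1C_2$ of $\partial P$ onto the arc $C_4C_3C_2$. Since $\mu$ fixes $C_2$, it is a reflection. Thus it preserves $E=e_1\cup\dots\cup e_4$ and exchanges $C_0,C_4$.

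If $e_5$ is straight, then $\mu$ preserves $e_5$ and is a symmetry of $P$. Using $\mu$ to relabel the negative tiles, we get a standard labelling.

Suppose $e_5$ is curved. It is always glued to $e_5$, so by \eqref{match} the two tiles at such an edge have the same orientation. Their union is congruent to $P\cup\tau P$, where $\tau$ is the half turn preserving $e_5$. The axis of $\tau$ is equidistant from $C_0,C_4$, and therefore lies in the mirror of $\mu$. So $\mu$ commutes with $\tau$ and preserves the Jordan curve $E\cup\tau E$. It reverses the direction of this curve, and hence preserves the region $P\cup\tau P$. Reflecting all the negative pairs produces a tiling with the same vertices and a standard labelling. So the original tiling is in the second class.
\end{proof}

\section{Tiling with Regular Frame}
\label{frame}

We start with a remark on the chords:
\begin{equation}\label{mirror}
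\ell_1=\ell_2=\ell_3=\ell_4\ \text{ and }\ \theta_1\equiv\theta_3
\quad\Longrightarrow\quad \theta_0\equiv\theta_4.
\end{equation}
Indeed, the reflection in the bisector at $C_2$ exchanges the first two chords with the next two. It then exchanges $C_0,C_4$, and preserves any great arc joining them.

We say the corners form a \emph{pentagram} if they lie on a small circle, and a rotation $\rho$ by $\frac{4\pi}5$ carries each $C_i$ to $C_{i+1}$.

\begin{lemma}\label{rigid}
Suppose a tiling satisfies one of the following.
\begin{enumerate}
\item The sides $e_1,e_2,e_3,e_4$ are congruent, and $\theta_1\equiv\theta_2\equiv\theta_3\equiv\alpha$.
\item The sides $e_1,e_2$ are congruent, $e_3,e_4,e_5$ are congruent, and $\theta_1\equiv\theta_3\equiv\theta_4\equiv\alpha$.
\end{enumerate}
Then the frame is regular, or the corners form a pentagram.
\end{lemma}

\begin{proof}
In the first case, \eqref{mirror} gives $\theta_0\equiv\theta_4$. In the second case, the reflection in the perpendicular bisector of the fourth chord exchanges $C_0,C_2$. It fixes the equidistant point $C_1$, and exchanges the first two chords. So $\theta_0\equiv\theta_2$.

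By $\sum\theta_i=5\alpha$, these two remaining angles are both $\alpha$ or both $\alpha+\pi$, mod $2\pi$. If they are $\alpha+\pi$, replace the fifth chord in the first case, or the first two chords in the second case, by the complementary great arcs. We obtain a closed path with all angles $\alpha$. It has $k$ consecutive arcs of length $p$ followed by $5-k$ arcs of length $q$, where $0<p,q<2\pi$. Moreover, $k=4$, or $k=3$ and $q\ne\pi$.

Let $L_p\in SO(3)$ move a tangent frame forward by distance $p$, and let $R$ turn it by $\pi-\alpha=\frac\pi3$. Their axes are perpendicular. With $M_p=L_pR$, the path closes up when
\[
M_p^kM_q^{5-k}=1.
\]
The unit quaternion of $M_q$ has real part $\cos\frac q2\cos\frac\pi6$. So $M_q\ne1$, and $M_q^2\ne 1$ for $q\ne\pi$. Therefore $M_p^k=M_q^{k-5}$ is a non-trivial rotation, and $M_p,M_q$ have the same axis. If $p\ne q$, this is also the axis of $L_{p-q}=M_pM_q^{-1}$, and then of $R=L_p^{-1}M_p$, a contradiction.

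Thus $p=q$ and $M_p^5=1$. The corners are permuted cyclically by a rotation of angle $\frac{2\pi}5$ or $\frac{4\pi}5$, and the shortest arcs between consecutive corners form angles $\alpha$ on the left. The angle $\frac{4\pi}5$ gives a pentagram. For $\frac{2\pi}5$, the arcs bound a face of the regular dodecahedron counterclockwise. Adjacent tiles then give faces on opposite sides of a common edge, and the frame is regular.
\end{proof}

To exclude the pentagram, we use the universal chord theorem \cite{hopf}: if the ends of a path in the plane differ by $mv$, where $v$ is a vector and $m$ is a non-zero integer, then two points of the path differ by $v$.

\begin{lemma}\label{star}
The corners do not form a pentagram if two non-adjacent sides have the same letter, or if a straight side is glued to itself by a reflection.
\end{lemma}

\begin{proof}
Suppose the corners form a pentagram. If $e_1=e_3$ as letters, then $\rho^2$ carries the side $e_1$ onto $e_3$, because a rotation is determined by the images of $C_0,C_1$. The two sides are disjoint, so $e_1$ avoids the axis of $\rho$. Lift $e_1$ to the plane using longitude and latitude about this axis. The ends of the lift have the same latitude, and their longitudes differ by a non-zero multiple of $\frac{2\pi}5$. So $e_1$ has two points that differ by the rotation of angle $\frac{2\pi}5$. This rotation is $\rho^{\pm2}$, and we find that $e_1$ meets $e_3$, a contradiction.

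If $e_5$ is glued to itself by a reflection, then $P$ and its mirror image have disjoint interiors. So the interior of $P$ misses the mirror, and $P$ lies in a closed hemisphere bounded by it. In a pentagram, however, the great circle through $C_4,C_0$ strictly separates $C_2$ from $C_1$.
\end{proof}

Now we describe the third class of the main theorem. The five ways of choosing six edges, one in each face, are listed in \cite[Proposition 9]{gsy}. We call such a choice a \emph{pairing}.

\begin{proposition}\label{regular}
Suppose $P$ has a curved side and is the tile of a tiling in the third class. Then every matching labelling, in particular the standard one, gives a tiling by $P$. The tilings are the following.
\begin{enumerate}
\item The word is $xx^*zzz$, with $x,z$ not congruent. If $z$ is curved, the tiling is tetrahedral. If $z$ is straight, it is obtained from a tetrahedral tiling by reflecting any of the four triples of tiles at the vertices $C_1^3$.
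\item The word is $xx^*xx^*z$, with $x,z$ not congruent. The $z$-edges form a pairing. If $x$ is straight, then the pairing is arbitrary, and each of its edges is independently $z$ or $\bar{z}$. If $x$ has type $r$ or $h$, then the pairing and the orientation of one tile are arbitrary, and they determine the tiling. If $x$ is general, the tiling is tetrahedral.
\item The word is $rrrrr$, $rrrr\bar{r}$ or $rrr\bar{r}\bar{r}$. The tilings are the assignments of $r$ and $\bar{r}$ to the $30$ edges, such that each face reads the word or its mirror image.
\end{enumerate}
\end{proposition}

We do not list the finitely many assignments in the last case individually.

\begin{proof}
In either word, three corners satisfy $e_{i+1}=e_i^*$. At such a corner a rotation carries one side onto the other, and the regular frame gives $\lambda_i=\alpha$. If $x=z$, this applies to all five corners. If $x\ne z$, Lemma \ref{odd} gives a non-zero weight supported on the other two corners. The numbers $\lambda_i-\alpha$ add up to $0$, and so form a multiple of this weight. Therefore the angle sums are $2\pi$ in every matching labelling, and Lemma \ref{glue} applies. It remains to find the matching labellings. In the third case, this is just the meaning of \eqref{match}.

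In the first case, Proposition \ref{colour} locates the $x$-edges at four vertices $C_1^3$. If $z$ is curved, then tiles sharing a $z$-edge have the same orientation. The $z$-edges link all the tiles, so the labelling is invariant under $\Gamma$. If $z$ is straight, then $x$ is curved, and matching requires exactly that the three tiles at each $C_1^3$ have the same orientation.

In the second case, the claim is clear for straight $x$. Suppose $x$ is curved. The $x$-edges form a graph whose faces are six octagons, so the graph is connected and bipartite. The two ends of a $z$-edge lie in the same part. At $C_1,C_2,C_3$, the two sides have the same letter when directed outwards. So all the outward $x$-edges have one letter $y$ at the vertices of one part, and the letter $y^*$ at the vertices of the other part. The two tiles at a $z$-edge are positive if the letter at its ends is $x$, and negative if it is $\bar{x}$. No other letter is allowed there.

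For types $r$ and $h$, every letter congruent to $x$ is $x$ or $\bar{x}$. So each pairing gives exactly two matching labellings. For general $x$, only one of $y,y^*$ is allowed. Then all tiles have the same orientation, and the ends of the $z$-edges are the vertices $C_0C_2C_4$. Proposition \ref{weight}, applied to the weight $(1,0,-2,0,1)$, shows that the labelling is standard.
\end{proof}

\section{Exceptional Tiling}
\label{except}

We turn to Table \ref{patterns}. As in \cite{ay}, we use the paths between the poles $N,S$ and the half turns exchanging the poles. Our arguments do not need the path of chords to be simple. They also apply to straight sides, and so give another proof of the theorem in \cite{ay}.

\begin{lemma}\label{zigzag}
Let $p_0,\dots,p_5$ be distinct points with $p_5=-p_0$, joined consecutively by great arcs of the same length $\ell<\pi$. Suppose the signed turning angles at $p_1,p_3$ are equal, and those at $p_2,p_4$ are equal. Then in suitable spherical coordinates, $p_j$ has longitude $j\omega$ and latitude $(-1)^j\psi$, where $\omega=\frac\pi5$ or $\frac{3\pi}5$.
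\end{lemma}

\begin{proof}
There is a rotation carrying $p_j$ to $p_{j+2}$ for $0\le j\le3$. Use its axis for the coordinates. No $p_j$ is on the axis, because the points are distinct. The points $p_0,p_2,p_4$ have the same latitude, and $p_1,p_3,p_5$ have the opposite latitude because $p_5=-p_0$. Let $p_0,p_1$ have longitudes $0,\omega$, with $0\le\omega\le\pi$. The point $p_2\ne p_0$ is as far from $p_1$ as $p_0$ is, so it has longitude $2\omega\not\equiv0$. Then $p_j$ has longitude $j\omega$, and $5\omega\equiv\pi$.
\end{proof}

\begin{proposition}\label{four}
A tiling labelled by $T_1,T_2,T_3$ or $T_4$ has regular frame. Unless all sides are straight, the word is respectively $rrrrr$, $rr\bar{r}ra$, $r\bar{r}\bar{r}ra$ or $hh\bar{h}\bar{h}a$.
\end{proposition}

\begin{proof}
The shift $i\mapsto i+1$ preserves the labelling and has ten orbits of edges. Reading \eqref{match} along these gives exactly the following conditions, where the second column lists $C_0,\dots,C_4$.
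\[
\begin{array}{c|c|l}
T_1&\alpha\beta\epsilon\delta\gamma& e_2=e_1^*,\ e_4=e_2^*,\ e_4=e_3^*,\ e_5=e_1^*,\ e_3=e_3^*,\ e_5=e_5^*\\
T_2&\beta\alpha\gamma\epsilon\delta& e_2=e_1^*,\ e_3=\bar e_1,\ e_4=\bar e_3,\ e_2=e_2^*,\ e_4=e_4^*,\ e_5=\bar e_5\\
T_3&\beta\gamma\alpha\epsilon\delta& e_2=\bar e_1,\ e_3=e_2^*,\ e_4=\bar e_3,\ e_1=e_1^*,\ e_4=e_4^*,\ e_5=\bar e_5\\
T_4&\beta\epsilon\alpha\gamma\delta& e_3=e_1^*,\ e_3=e_2^*,\ e_4=e_2^*,\ e_4=\bar e_1,\ e_5=\bar e_5
\end{array}
\]
These give the stated words. The first four sides are congruent, with chords of length $\ell<\pi$. In $T_1$ all the letters are equal, and in the other three $e_5$ is glued to itself by a reflection. So Lemma \ref{star} excludes the pentagram.

Let the name of each corner also denote its chord angle $\theta_i$. By \eqref{tweight},
\[
\beta=\alpha+t,\quad \gamma=\alpha-2t,\quad \delta=\alpha-t,\quad \epsilon=\alpha+2t.
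\]
By the first case of Lemma \ref{rigid}, it suffices to prove $t\equiv0$ for $T_1$, and $2t\equiv0$ for the other three. By Lemma \ref{iso}, the shift is a rotation of order $3$. It fixes $N$ and $S$, so these are antipodal.

\medskip

{\bf Case} $T_1$.

All five chords have length $\ell$. Consider the unit quaternions $L=e^{\mathbf{j}\ell/2}$ and $R_i=e^{\mathbf{k}(\pi-\theta_i)/2}$. Since the path of chords is closed, $R_0LR_1LR_2LR_3LR_4L=\sigma$, where $\sigma=\pm1$. The same holds, with the same $\sigma$, after any cyclic shift of the indices. In particular,
\[
L(R_2LR_3)L=\sigma(R_4LR_0LR_1)^{-1}.
\]
The map $Y\mapsto LYL$ does not change the $\mathbf{i}$-component. The $\mathbf{i}$-components of the two products in parentheses are
\[
\sin\tfrac\ell2\sin\tfrac{\theta_2-\theta_3}2
\quad\text{and}\quad
\sin\ell\sin\tfrac{\theta_0}2\sin\tfrac{\theta_4-\theta_1}2.
\]
With $\kappa=2\sigma\cos\frac\ell2\ne0$, we conclude that, for every $i$,
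\[
\sin\tfrac{\theta_{i+2}-\theta_{i-2}}2=\kappa\sin\tfrac{\theta_i}2\sin\tfrac{\theta_{i+1}-\theta_{i-1}}2.
\]
This identity takes the place of the inequality for simple pentagons used in \cite{ay}. Since $(\theta_i-\alpha)_i=(0,t,2t,-t,-2t)$, the equations for $i=2,3,4$ are
\begin{align*}
\sin t&=\kappa\sin(\tfrac\pi3+t)\sin t,\\
\sin\tfrac t2&=\kappa\sin(\tfrac\pi3-\tfrac t2)\sin2t,\\
-\sin\tfrac t2&=\kappa\sin(\tfrac\pi3-t)\sin\tfrac t2.
\end{align*}
If $\sin\frac t2\ne0$, the second equation gives $\sin t\cos t\ne0$. The other two then give $\kappa\sin(\frac\pi3\pm t)=\pm1$. Adding these, we get $\sqrt3\,\kappa\cos t=0$, a contradiction. Therefore $t\equiv0$.

\medskip

{\bf Case} $T_2$.

Let $c=\cos\ell$ and $q=\cos2t$. Suppose a path leaves a great circle at angle $\psi_1$, and consists of two arcs of length $\ell$ with interior angle $\psi_2$. The sine of the signed distance from its end to the circle is
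\[
\sin\ell\,\bigl(c\sin\psi_1(1-\cos\psi_2)-\cos\psi_1\sin\psi_2\bigr).
\]
The corner $\gamma$ is reached from the great circle of $e_5$ by two such paths, with $(\psi_1,\psi_2)=(\delta,\epsilon)$ and $(\beta,\alpha)$. Hence
\[
c\bigl(\sin\delta(1-\cos\epsilon)-\sin\beta(1-\cos\alpha)\bigr)=\cos\delta\sin\epsilon-\cos\beta\sin\alpha.
\]
The coefficient of $c$ equals $\frac12(3\sin t+\sin3t)=(2+q)\sin t$. The right side equals $\frac12(\sin t+\sin3t)=(1+q)\sin t$. Suppose $\sin t\ne0$. Then
\begin{equation}\label{cq}
(1-c)q=2c-1.
\end{equation}

The automorphisms $X_j\mapsto X_{-1-j}$ and $X_j\mapsto X_{-5-j}$ preserve the orientation and the labelling. By Lemma \ref{iso}, they are the half turns about the midpoints of the chords $X_{-1}X_0$ and $X_{-3}X_{-2}$. Their product has order $3$, so the distance $D$ between the midpoints satisfies $\cos D=\pm\frac12$. Along the chords of $F_2$, the midpoints are joined by three arcs of lengths $\frac\ell2,\ell,\frac\ell2$, with angles $\epsilon,\gamma$ on the same side. Spherical trigonometry gives
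\[
2\cos D=c(1+c)+(1-c^2)(\cos\gamma+\cos\epsilon)+(1-c)(\sin\gamma\sin\epsilon-c\cos\gamma\cos\epsilon).
\]
We have $\cos\gamma+\cos\epsilon=-q$, $\sin\gamma\sin\epsilon=q^2-\frac14$ and $\cos\gamma\cos\epsilon=q^2-\frac34$. Substituting these and \eqref{cq}, we get
\[
8\cos D=(3c-2)^2+3.
\]
So $\cos D=\frac12$ and $(3c-2)^2=1$. Since $c\ne1$, this gives $c=\frac13$ and $q=-\frac12$. Then $\gamma\equiv0$ or $\epsilon\equiv0$. Two adjacent chords of the same length therefore coincide, and so do two corners, a contradiction. Hence $\sin t=0$.

\medskip

{\bf Case} $T_3$.

Consider the paths
\[
N,A_0,X_0,X_{-1},B_0,S\qquad\text{and}\qquad N,A_1,X_1,X_2,B_0,S.
\]
The first has the corner $\epsilon$ alternately on its left and right, and the second has $\gamma$ in the same way. Lemma \ref{zigzag} applies to the chords of each path.

The letters along either path alternate between $r$ and $\bar{r}$, or are all straight. The reflection in the great circle of longitude $2\omega$ carries $p_0,p_1$ to $p_4,p_3$. It therefore carries the first edge of the path onto the fourth. These edges are disjoint, so the first edge misses the mirror, and $p_0,p_1$ lie strictly on the same side of it. This means that $\sin2\omega$ and $\sin\omega$ have the same sign. Therefore $\omega=\frac\pi5$ for both paths.

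The equality $1+\cos\ell=(1+\cos\omega)\cos^2\psi$ now determines $|\psi|$. So the two paths of chords are congruent, and $\gamma\equiv\pm\epsilon$. Since $\gamma+\epsilon=\frac{4\pi}3$, we must have $\gamma\equiv\epsilon$. By \eqref{mirror}, we get $\beta\equiv\delta$, which is $2t\equiv0$.

\medskip

{\bf Case} $T_4$.

The path $N,A_0,X_0,X_{-1},B_0,S$ now has the corners $\epsilon,\gamma,\epsilon,\gamma$ alternately on its left and right. By Lemma \ref{zigzag}, an orientation reversing isometry carries each $p_j$ to $p_{j+1}$. So the left angle at $p_1$ equals the right angle at $p_2$, and $\epsilon\equiv\gamma$. Again \eqref{mirror} gives $2t\equiv0$.
\end{proof}

\begin{proposition}\label{unique}
A pentagon in the fourth class of the main theorem has only one tiling up to isometry, and the tiling is not isohedral.
\end{proposition}

\begin{proof}
Every tiling by the pentagon has $12$ tiles. Take an odd function with $\phi(r)=1$, or $\phi(h)=1$. For the three words, Lemma \ref{odd} gives the weights
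\[
(1,0,-2,2,-1),\qquad(1,-2,0,2,-1),\qquad(1,2,0,-2,-1).
\]
The values are distinct, so the labelling is in Table \ref{patterns}, and the weight is \eqref{tweight} with $t=\pm1$. The cyclic order of the values determines the row, and forces $t=1$ for $T_2$. For $T_3$ and $T_4$, the labellings with $t=1$ and $t=-1$ are exchanged by the automorphism $X_j\mapsto X_{1-j}$. So the labelling is unique up to automorphism, and the tiling is unique by Lemma \ref{iso}.

By \eqref{telescope}, the weight of a corner depends only on the two edges bounding it, and is preserved by every symmetry of the tiling. The poles $N,S$ are the only vertices where all three weights vanish. So the symmetries preserve the set of six tiles at the poles.
\end{proof}

\section{Proof of Main Theorem}
\label{mainproof}

If all sides are straight, then the tiling is one of $T_1,\dots,T_5$ by the main theorem of \cite{gsy}. The class $T_5$ has a standard labelling, and the others are the regular dodecahedron by \cite{ay} or Proposition \ref{four}. So the tiling is tetrahedral. From now on, $P$ has a curved side.

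Choose a weight $w$ that vanishes only at the neutral corners, and apply Proposition \ref{weight}. In its second case, Proposition \ref{cube} puts the tiling in the first or second class. In its third case, Proposition \ref{four} puts the tiling in the fourth class, or in the third class with word $rrrrr$.

In the remaining case, at least three corners are neutral. So $w=0$, or $w$ has exactly two non-zero values, which are opposite. Colour each edge by its congruence class, and apply Proposition \ref{colour}. We show that the tiling is tetrahedral, or the corners can be numbered so that one of the following holds.
\begin{enumerate}
\item[(i)] $C_1,C_2,C_3$ are neutral, and $e_1,e_2,e_3,e_4$ are congruent.
\item[(ii)] $C_1,C_3,C_4$ are neutral, $e_1,e_2$ are congruent, and $e_3,e_4,e_5$ are congruent.
\end{enumerate}

\medskip

{\bf Case} $\mathsf{aabbc}$.

The colours determine the labelling, which is standard. The tiling is tetrahedral by Lemma \ref{iso}.

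\medskip

{\bf Case} $\mathsf{bbaaa}$.

Let $e_1,e_2$ have colour $\mathsf{b}$. The corner $C_1$ appears only at vertices $C_1^3$, so $w_1=0$. The group $\Gamma$ preserves the colouring. If all tiles have the same orientation, then $\Gamma$ preserves the labelling, and the tiling is tetrahedral.

Otherwise, consider the four vertices with three $\mathsf{a}$-edges. Each tile has one corner at these vertices, which is $C_3$ for one orientation and $C_4$ for the other. So both corners appear there, and no other corner does. If exactly one of $w_3,w_4$ is non-zero, then one of these vertices has non-zero sum. If both are non-zero, then $w_4=-w_3$, and three terms $\pm w_3$ cannot add up to $0$. Therefore $w_3=w_4=0$, and (ii) holds.

\medskip

{\bf Case} $\mathsf{aaaab}$.

Let $e_5$ have colour $\mathsf{b}$. The two sides at $C_0$ are not congruent and not both straight, and the same is true at $C_4$. By Lemma \ref{odd}, these corners are not neutral. So (i) holds.

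\medskip

{\bf Case} $\mathsf{aaaaa}$.

Any three corners of a pentagon can be numbered $C_1,C_2,C_3$ or $C_1,C_3,C_4$. So (i) or (ii) holds.

\medskip

By Lemma \ref{odd}, the word is $xx^*xx^*z$ in (i) and $xx^*zzz$ in (ii), with $z^*=z$. In both words, two non-adjacent sides have the same letter. The chord angles at the neutral corners are $\alpha$, so Lemmas \ref{rigid} and \ref{star} show that the frame is regular. The tiling is in the third class.

A pentagon in the first two classes is the tile of a tetrahedral tiling by definition. Propositions \ref{regular} and \ref{unique} give the corresponding claims for the third and fourth classes.

Finally, all the classes occur. The first is constructed in Proposition \ref{tripod}. For the others, start with the regular dodecahedron, and bend the edges slightly near their midpoints. Replacing the six $e_5$-edges of a standard labelling independently by $r$ or $\bar{r}$ gives tilings in the second class. Bending the edges according to any matching labelling in Proposition \ref{regular} gives the third class. The three exceptional words satisfy all the conditions displayed in the proof of Proposition \ref{four}. So the labellings $T_2,T_3,T_4$ are matching, and give the fourth class. \qed

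\end{document}
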